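\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\Delta}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal log discrepancies of foliations]{Semicontinuity of minimal log discrepancies of foliations}
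\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\cF,\D)$ be a foliated pair of any rank on a complex variety $X$ of any dimension. We prove that its minimal log discrepancy is a lower semicontinuous function if $X$ is smooth or has quotient singularities. This establishes the foliated version of Ambro's conjecture on such varieties.

For any normal $X$, we show that this function is constructible and that its finite values are computed by divisors. The proof uses quantifier elimination for valued differential fields and needs no resolution of the singularities of $\cF$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ambro \cite{Amb99} conjectured that the minimal log discrepancy of a pair $(X,\D)$ is a lower semicontinuous function of the closed point. Together with the ascending chain condition, this implies termination of flips \cite{Sho04}. The conjecture was proved for smooth varieties by Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY03}, for local complete intersections by Ein and Musta\c{t}\u{a} \cite{EM04}, and for quotient singularities by Nakamura \cite{Nak16}.

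The minimal model program for foliations raises the same problem for the minimal log discrepancy $\mld(p;\cF,\D)$ of a foliated pair at a closed point $p$. We solve it when the ambient variety has quotient singularities.

\begin{theorem}\label{thm:lsc}
Let $X$ be a complex variety with quotient singularities, for instance a smooth variety, and let $(\cF,\D)$ be a foliated pair on $X$. Then the function
\[
p\longmapsto \mld(p;\cF,\D)
\]
on the closed points of $X$ is lower semicontinuous in the Zariski topology.
\end{theorem}

There is no restriction on the dimension of $X$, on the rank or the singularities of $\cF$, or on its leaves. Taking $T_\cF=T_X$ recovers the theorems on semicontinuity for smooth varieties and quotient singularities quoted above.

Minimal log discrepancies of foliations have been studied on surfaces, where they satisfy the ascending chain condition, see \cite{Che23,LMX24}. Those results rest on a classification of singularities. We are not aware of an earlier semicontinuity theorem for general foliations in dimension three or more.

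\subsection{Constructibility}

For a usual pair, the first step towards semicontinuity is the constructibility of the minimal log discrepancy, which one reads off from a log resolution \cite{Amb99}. The classical resolution theorems for foliations \cite{Sei68,Can04,MP13} stop in dimension three, and constructibility is the main difficulty in Theorem \ref{thm:lsc}. We prove it on every normal variety.

\begin{theorem}[Constructibility]\label{thm:constr}
Let $(\cF,\D)$ be a foliated pair on a normal complex variety $X$. Then $X$ is a finite union of constructible subsets on each of which $\mld(\,\cdot\,;\cF,\D)$ is constant. In particular, this function takes only finitely many values.
\end{theorem}

If $\D$ has irrational coefficients, it is not clear from the definition that the infimum defining $\mld$ is attained. This also follows from our proof.

\begin{corollary}[Existence of a computing divisor]\label{cor:attained}
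Let $(\cF,\D)$ be a foliated pair on a normal complex variety $X$, and let $p\in X$ be a closed point with $\mld(p;\cF,\D)\ge 0$. Then there is a divisor over $X$ with centre $p$ whose log discrepancy equals $\mld(p;\cF,\D)$.
\end{corollary}

\subsection{Upper bounds}

Ambro's conjecture is often stated as an inequality between the minimal log discrepancies at a point and along a subvariety through it. For foliations the inequality involves the rank. We write $A(E)$ for the log discrepancy of a divisor $E$ with respect to $(\cF,\D)$.

\begin{corollary}[Ambro's inequality]\label{cor:bound}
Let $X$ be a complex variety with quotient singularities, let $(\cF,\D)$ be a foliated pair of rank $r$ on $X$, and let $p\in X$ be a closed point. Then
\begin{enumerate}
\item $\mld(p;\cF,\D)\le r$; and
\item if $E$ is a divisor over $X$ whose centre $Z$ contains $p$, then
\[
\mld(p;\cF,\D)\le A(E)+\min\{r,\dim Z\}.
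\]
\end{enumerate}
\end{corollary}

\subsection{Sketch of proof}

Let $x\colon X\to\C^r$ be a general map. The log discrepancy of $E$ is governed by the order along $E$ of the logarithmic tangency between $\cF$ and the fibres of $x$. This order can be measured on arcs: differentiating the coefficients of an arc $\gamma$ gives vector fields along $\gamma$, and any $r$ of them that are tangent to $\cF$ give an upper bound for it (Lemma \ref{lem:full}).

To express this by a single formula, we take arcs with coefficients in a differentially closed field $(k,\delta)$ and require $\delta\gamma$ to be tangent to $\cF$. The log discrepancy then records how early the coefficients of such arcs can be chosen freely. Some of these arcs see only divergent formal leaves and give wrong values (Example \ref{ex:euler}). We exclude them by asking that the Bott connection have no pole along $\gamma$ in a suitable frame. The resulting description of $\mld$ is first order in the valued differential field $k((t))$, and Theorem \ref{thm:constr} follows from a theorem of Scanlon \cite{Sca00}. This is a differential version of the use of quantifier elimination on arc spaces by Denef and Loeser \cite{DL99}.

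It remains to show that $\mld$ does not increase under specialisation. As in \cite{EMY03,Nak16}, we take limits of subvarieties of jet spaces, using the twisted arcs of \cite{DL02} for quotient singularities. The new point is that the foliation enters only through the vanishing of certain differential forms on these subvarieties, and such vanishing passes to the limit.

We do not prove any ascending chain condition, and our specialisation argument uses the smoothness of jet spaces. In view of \cite{EM04}, the next case to consider is the following.

\begin{question}
Is $\mld(\,\cdot\,;\cF,\D)$ lower semicontinuous when $X$ is a normal local complete intersection?
\end{question}

\section{Log discrepancies and arcs}\label{s:arcs}

\textbf{Notations.}
Varieties are irreducible, of positive dimension and defined over $\C$. A \textbf{foliation} of rank $r\ge1$ on a normal variety $X$ of dimension $n$ is a saturated subsheaf $T_\cF\subset T_X$ of rank $r$ which is closed under the Lie bracket. We put $q=n-r$. A \textbf{foliated pair} $(\cF,\D)$ consists of a foliation and an effective $\R$-divisor for which $K_\cF+\D$ is $\R$-Cartier.

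Let $\mu\colon Y\to X$ be a birational morphism from a normal variety, let $\cF_Y$ be the induced foliation, and let $E\subset Y$ be a prime divisor. Put $\varepsilon(E)=0$ if $E$ is invariant and $\varepsilon(E)=1$ otherwise. The \textbf{log discrepancy} of $E$ is
\[
A(E)=\ord_E\bigl(K_{\cF_Y}-\mu^*(K_\cF+\D)\bigr)+\varepsilon(E).
\]
For a closed point $p$, we define $\mld(p;\cF,\D)$ as the infimum of $A(E)$ over all $E$ with centre $p$, cf.\ \cite{LMX24}. As usual, a negative infimum is replaced by $-\infty$.

Theorem \ref{thm:constr} is local on $X$, so we may work in the following situation.

\begin{setup}\label{setup}
The variety $X$ is affine, and we are given regular functions $x_1,\dots,x_r,z_1,\dots,z_q$ on $X$ which are \'etale coordinates on a dense principal open subset $U$. On $U$ the foliation is defined by the forms
\[
\omega_\alpha=dz_\alpha-\sum_{i=1}^r g_{\alpha i}\,dx_i,\qquad g_{\alpha i}\in\cO(U),\quad 1\le\alpha\le q.
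\]
It is spanned by the vector fields $v_i=\partial/\partial x_i+\sum_\alpha g_{\alpha i}\,\partial/\partial z_\alpha$, and integrability means that
\begin{equation}\label{eq:int}
v_j(g_{\alpha i})=v_i(g_{\alpha j}).
\end{equation}
On every birational model we represent the canonical class of the foliation by the divisor of the restriction of $dx_1\wedge\dots\wedge dx_r$ to the foliation. This is the tangency divisor with the fibres of $(x_1,\dots,x_r)$. We assume that
\[
K_\cF+\D=\sum_{j=1}^l\lambda_j\ddiv(f_j),\qquad \lambda_j\in\R,\quad f_j\in\cO(U)^\times.
\]
For $\rho\in\Z^r$ and $b\in\Z^l$ we put
\[
L(\rho,b)=\sum_i\rho_i-\sum_j\lambda_jb_j.
\]
\end{setup}

\begin{lemma}\label{lem:model}
Let $E$ be a divisor over $X$. There is a smooth affine model $Y\to X$ on which $E=\{u=0\}$ is smooth, such that $Y\setminus E\to U$ is an open immersion and the following hold.
\begin{enumerate}
\item The sheaf $T_\cF(-\log E):=T_{\cF_Y}\cap T_Y(-\log E)$ is a subbundle of $T_Y(-\log E)$. Its annihilator in $\Omega^1_Y(\log E)$ has a basis $\eta_1,\dots,\eta_q$.
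\item The bundle $T_\cF(-\log E)$ has a basis $\xi_1,\dots,\xi_r$ such that $\xi_i(x_j)=0$ for $j<i$ and $\xi_i(x_i)$ is a unit times $u^{\rho_i}$.
\item Each $f_j$ is a unit times $u^{b_j}$, and $A(E)=L(\rho,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may shrink a model around the generic point of $E$, so it suffices to work over the discrete valuation ring $\cO_{Y,E}$. Item (1) holds because $T_\cF(-\log E)$ is saturated in $T_Y(-\log E)$. For any basis the matrix $(\xi_i(x_j))$ has non-zero determinant, and row operations make it triangular. This gives (2).

The quotient $T_{\cF_Y}/T_\cF(-\log E)$ embeds in the normal bundle of $E$, so it has length $\varepsilon(E)$. Hence
\[
\sum_i\rho_i=\ord_E\det(\xi_i(x_j))=\ord_EK_{\cF_Y}+\varepsilon(E),
\]
which gives (3).
\end{proof}

Let $\kappa\supset\C$ be a field. An \textbf{arc} over $\kappa$ is a morphism $\gamma\colon\Spec\kappa[[t]]\to X$. Its \textbf{centre} is the image of the closed point, and we write $\ord_\gamma f=\ord_t\gamma^*f$.

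A $\C$-derivation $\partial$ of $\kappa$ acts on $\kappa((t))$ coefficientwise, and this action does not decrease $\ord_t$. It defines a vector field along $\gamma$, namely the derivation
\[
\partial\gamma\colon\cO(X)\to\kappa[[t]],\qquad f\mapsto\partial(\gamma^*f).
\]
Let $\Lambda_\gamma$ be the $\kappa[[t]]$-module generated by all the $\partial\gamma$. We say that $\gamma$ is \textbf{full} if $\Lambda_\gamma$ has rank $n$.

\begin{lemma}\label{lem:full}
Let $\gamma$ be a full arc whose centre is a closed point $p$. Then $\ord_\gamma=e\cdot\ord_E$ for an integer $e\ge1$ and a divisor $E$ with centre $p$. If $\zeta_1,\dots,\zeta_r\in\Lambda_\gamma$ are tangent to $\cF$, then
\[
eA(E)\le\ord_t\det(\zeta_i(x_j))-\sum_j\lambda_j\ord_\gamma f_j.
\]
\end{lemma}

\begin{proof}
If $Z$ is the closure of the image of $\gamma$, then each $\partial\gamma$ induces a derivation on $\C(Z)$. Thus $\Lambda_\gamma$ has rank at most $\dim Z$. It follows that $Z=X$ and that $\ord_\gamma$ is a valuation of $\C(X)$.

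Choose independent vector fields $\partial_1\gamma,\dots,\partial_n\gamma$ and a non-zero rational $n$-form $\Omega$. If $\gamma$ lifts to a smooth model $Y$, then the $\partial_i\gamma$ lie in $\gamma^*T_Y$, so
\[
\ord_\gamma(\ddiv_Y\Omega)\le\ord_t\Omega(\partial_1\gamma,\dots,\partial_n\gamma)<\infty.
\]
Suppose that the centre of $\gamma$ on $Y$ has codimension at least two. Shrink $Y$ so that its closure is smooth, and blow it up. This increases the left hand side by at least one and does not change the right hand side. So after finitely many steps the centre is the generic point of a divisor $E$, and $\ord_\gamma=e\cdot\ord_E$.

Now take $Y$ as in Lemma \ref{lem:model}. Since $\ord_t\partial(\gamma^*u)\ge\ord_t\gamma^*u$ for all $\partial$, we have $\Lambda_\gamma\subset\gamma^*T_Y(-\log E)$. By Lemma \ref{lem:model}(1), each $\zeta_i$ is a $\kappa[[t]]$-linear combination of $\xi_1,\dots,\xi_r$. Therefore $\ord_t\det(\zeta_i(x_j))\ge e\sum_i\rho_i$, and Lemma \ref{lem:model}(3) gives the claim.
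\end{proof}

\section{Some differential algebra}\label{s:diff}

We keep Set-up \ref{setup}. A differential field $(\kappa,\delta)$ will always contain $\C$, with $\delta(\C)=0$. An element $c$ is \textbf{$\delta$-transcendental} over a differential subfield if $c,\delta c,\delta^2c,\dots$ are algebraically independent over it. When an arc is fixed, we often write $f$ for $\gamma^*f$.

\begin{definition}\label{def:tame}
Let $\gamma$ be an arc over a differential field $(\kappa,\delta)$ whose generic point maps to $U$. We say that $\gamma$ is \textbf{horizontal} if $\delta\gamma$ is tangent to $\cF$, that is,
\[
\delta z_\alpha=\sum_ig_{\alpha i}\,\delta x_i\qquad\text{for all }\alpha.
\]
In this case let $H$ be the $q\times q$ matrix over $\kappa((t))$ with entries
\[
H_{\alpha\beta}=\sum_i\frac{\partial g_{\alpha i}}{\partial z_\beta}\,\delta x_i.
\]
We say that $\gamma$ is \textbf{tame} if it is horizontal and there is $P\in\GL_q(\kappa((t)))$ such that
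\[
B:=P^{-1}(HP-\delta P)
\]
has entries in $\kappa[[t]]$.
\end{definition}

By \eqref{eq:int}, along a horizontal arc we have
\begin{equation}\label{eq:bott}
\iota_{\delta\gamma}\,d\omega_\alpha=\sum_\beta H_{\alpha\beta}\,\omega_\beta.
\end{equation}
So $H$ is the matrix of the Bott connection in the direction $\delta\gamma$, and $B$ is its matrix in the frame $P^{-1}(\omega_\alpha)$.

\subsection{From tame arcs to divisors}

\begin{proposition}\label{prop:arc-to-div}
Let $\gamma$ be a tame arc over $(\kappa,\delta)$ whose centre is a closed point $p$. Put $b_j=\ord_\gamma f_j$ and let $\rho\in\Z^r$. Denote by $\kappa_i$ the differential subfield generated by $\C$ and the coefficients of $\gamma^*x_1,\dots,\gamma^*x_i$. Assume that, for each $i$, the coefficient $c_i$ of $t^{\rho_i}$ in $\gamma^*x_i$ is $\delta$-transcendental over $\kappa_{i-1}$.

Then there are a divisor $E$ with centre $p$ and an integer $e\ge1$ such that $eA(E)\le L(\rho,b)$.
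\end{proposition}

\begin{proof}
\textbf{Step 1: moving the arc transversely to $\cF$.}
Let $y=(y_1,\dots,y_q)$ be variables. The map $(x,z)$ is \'etale on $U$, so the implicit function theorem over $\kappa((t))$ shows that the Taylor series at $\gamma$ of any $f\in\cO(U)$ has a positive radius of convergence.

Replacing $P$ by $t^NP$ does not change $B$. Taking $N\gg0$, we may therefore assume that the series $f(x,z+Py)$ converge for all $y\in\kappa'[[t]]^q$ and all field extensions $\kappa'\supset\kappa$. We may also assume that, for $f$ in any given finite set, their non-constant coefficients have arbitrarily large order. Apply this to generators of $\cO(X)$ and to the $f_j$. Then the coordinates $(x,z+Py)$ define an arc on $X$ with centre $p$, along which $f_j$ has order $b_j$.

Write $g_i$ for the column vector $(g_{\alpha i})_\alpha$, and set
\[
Q(y)=P^{-1}\Bigl(\sum_i\bigl(g_i(x,z+Py)-g_i(x,z)\bigr)\,\delta x_i-HPy\Bigr).
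\]
This series has only terms of degree $d\ge2$ in $y$. Replacing $P$ by $t^NP$ multiplies its terms of degree $d$ by $t^{N(d-1)}$. So we may assume that its coefficients lie in $\kappa[[t]]$ and tend to zero.

Let $\kappa'=\kappa(y_{\alpha m}:1\le\alpha\le q,\ m\ge0)$ be purely transcendental over $\kappa$, and put $y_\alpha=\sum_my_{\alpha m}t^m$. Extend $\delta$ to $\kappa'$ by comparing the coefficients of $t^m$ in
\[
\delta y=By+Q(y).
\]
Let $\gamma'$ be the arc over $\kappa'$ with coordinates $(x,z+Py)$. It is horizontal, because
\[
\delta(z+Py)=\delta z+HPy+PQ(y)=\sum_ig_i(x,z+Py)\,\delta x_i.
\]
If $H'$ is its matrix as in Definition \ref{def:tame}, then
\[
B':=P^{-1}(H'P-\delta P)=B+\frac{\partial Q}{\partial y}(y)
\]
has entries in $\kappa'[[t]]$. Finally, the derivations $\partial/\partial y_{\alpha0}$ of $\kappa'$ over $\kappa$ give $q$ independent vector fields along $\gamma'$. Indeed, they kill $x_1,\dots,x_r$ and send $z$ to the columns of $P$.

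\medskip

\textbf{Step 2: constructing $r$ vector fields tangent to $\cF$.}
In this step all functions are pulled back by $\gamma'$. Let $V=\Omega_{\kappa'/\C}$, on which $\delta$ acts by $\delta(a\,dc)=\delta(a)\,dc+a\,d(\delta c)$. Extend $d$ and $\delta$ coefficientwise to Laurent series, and put
\[
\theta_\alpha=dz_\alpha-\sum_ig_{\alpha i}\,dx_i\in V((t)).
\]
The chain rule and the horizontality of $\gamma'$ give
\begin{align*}
\delta\theta_\alpha&=\sum_i\bigl(\delta x_i\,dg_{\alpha i}-\delta g_{\alpha i}\,dx_i\bigr),\\
dg_{\alpha i}&=\sum_jv_j(g_{\alpha i})\,dx_j+\sum_\beta\frac{\partial g_{\alpha i}}{\partial z_\beta}\,\theta_\beta,
\qquad
\delta g_{\alpha i}=\sum_jv_j(g_{\alpha i})\,\delta x_j.
\end{align*}
By \eqref{eq:int} we get $\delta\theta=H'\theta$. Thus $\tilde\theta=P^{-1}\theta$ satisfies $\delta\tilde\theta=B'\tilde\theta$.

Let $\Theta_m\subset V$ be the $\kappa'$-span of the coefficients of $t^{m'}$, $m'\le m$, in the components of $\tilde\theta$. It is finite dimensional. Since $B'$ has no pole, it is stable under $\delta$. Let $V_i\subset V$ be the $\kappa'$-span of $d\kappa_i$, which is also stable under $\delta$.

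We claim that $dc_i\notin V_{i-1}+\Theta_m$ for every $m$. Otherwise this subspace would contain $d(\delta^jc_i)$ for all $j\ge0$. But these elements are linearly independent modulo $V_{i-1}$, because the $\delta^jc_i$ are algebraically independent over $\kappa_{i-1}$. This contradicts $\dim\Theta_m<\infty$.

Hence there is a linear form on $V$ which vanishes on $V_{i-1}$ and on all the $\Theta_m$, and sends $dc_i$ to $1$. It corresponds to a $\C$-derivation $\partial_i$ of $\kappa'$. By construction, $\zeta_i=\partial_i\gamma'$ is tangent to $\cF$ and satisfies
\[
\zeta_i(x_j)=0\quad\text{for }j<i,\qquad\ord_t\zeta_i(x_i)\le\rho_i.
\]
So $\ord_t\det(\zeta_i(x_j))\le\sum_i\rho_i$. Together with the $q$ vector fields of Step 1, the $\zeta_i$ show that $\gamma'$ is full. The proposition now follows from Lemma \ref{lem:full}.
\end{proof}

Proposition \ref{prop:arc-to-div} fails for horizontal arcs which are not tame.

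\begin{example}\label{ex:euler}
Let $\cF$ be generated by $x^2\,\partial/\partial x+(z-x)\,\partial/\partial z$ on $\C^2$, and let $\D=0$. Then $K_\cF=\ddiv(x^2)$. The origin is a reduced singularity, so all log discrepancies are non-negative.

Let $c$ be $\delta$-transcendental over $\C$. The arc
\[
x=ct,\qquad z=\sum_{m\ge1}(m-1)!\,(ct)^m
\]
lies in a divergent formal leaf, and is horizontal. Taking $\rho_1=1$ gives $L(\rho,b)=1-2=-1$. The arc is not tame: $H=\delta c/(c^2t)$ has a pole, whereas $\delta P/P$ has none for any $P\in\kappa((t))^\times$.
\end{example}

\subsection{From divisors to tame arcs}

From now on $(k,\delta)$ is a $|\C|^+$-saturated differentially closed field. We call a differential field \textbf{small} if it has the cardinality of $\C$. We use two standard consequences of quantifier elimination for differentially closed fields, see \cite{Mar96}.
\begin{itemize}
\item Every definable subset of $k^m$ is a Boolean combination of zero sets of differential polynomials.
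\item If $\kappa\subset\kappa'$ are small, every embedding of differential fields $\kappa\to k$ extends to $\kappa'$. In particular, $k$ contains elements which are $\delta$-transcendental over any given small subfield.
\end{itemize}

For a closed point $p\in X$ and $b\in\Z^l$, let $S(p,b)$ be the set of tame arcs over $k$ with centre $p$ and with $\ord_\gamma f_j=b_j$ for all $j$.

\begin{definition}\label{def:wide}
Let $m\in\Z$. A subset $D\subset k((t))$ is \textbf{$m$-wide} if for every $a\in k((t))$ of order $m$ there are $d,d'\in D$ with $\ord_t(d-d'-a)>m$.

Let $S$ be a set of arcs over $k$ and let $\rho\in\Z^r$. Let $D_r\subset k((t))^r$ be the image of $S$ under $(x_1,\dots,x_r)$. For $i=r,\dots,1$ put
\[
D_{i-1}=\bigl\{a\in k((t))^{i-1}:\ \{d:(a,d)\in D_i\}\text{ is $\rho_i$-wide}\bigr\}.
\]
We say that $S$ is \textbf{$\rho$-wide} if $D_0$ is non-empty.
\end{definition}

\begin{proposition}\label{prop:wide}
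Let $p\in X$ be a closed point.
\begin{enumerate}
\item If $S(p,b)$ is $\rho$-wide, then $eA(E)\le L(\rho,b)$ for some divisor $E$ with centre $p$ and some integer $e\ge1$.
\item If $E$ is a divisor with centre $p$, then there are $\rho$ and $b$ such that $S(p,b)$ is $\rho$-wide and $A(E)=L(\rho,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We choose $(a_1,\dots,a_i)\in D_i$ by induction on $i$. Let $\kappa_{i-1}$ be the small differential field generated by $\C$ and the coefficients of $a_1,\dots,a_{i-1}$. Take $c\in k$ which is $\delta$-transcendental over $\kappa_{i-1}$. There are $d,d'$ in the fibre of $D_i$ over $(a_1,\dots,a_{i-1})$ whose coefficients of $t^{\rho_i}$ differ by $c$. One of these two coefficients is $\delta$-transcendental over $\kappa_{i-1}$, and we let $a_i$ be the corresponding series.

Proposition \ref{prop:arc-to-div} now applies to any arc of $S(p,b)$ lying over $(a_1,\dots,a_r)$.

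\medskip

(2) Take $Y$, $u$, $\eta_\alpha$, $\xi_i$, $\rho$ and $b$ as in Lemma \ref{lem:model}. Let $S_E$ be the set of horizontal arcs on $Y$ over $k$ with $\ord_\gamma u=1$. It is non-empty, since arcs defined over $\C$ are horizontal.

Let $\eta$ be the column vector $(\eta_\alpha)$. The subbundle $T_\cF(-\log E)$ is involutive, so
\begin{equation}\label{eq:logbott}
\iota_{\xi_i}\,d\eta=C_i\,\eta
\end{equation}
for matrices $C_i$ of regular functions on $Y$. If $\gamma\in S_E$, then $\delta\gamma$ is logarithmic along $E$ and tangent to $\cF$. So it is a $k[[t]]$-linear combination of the $\xi_i$. Define $P$ by $(\omega_\alpha)=P\eta$ along $\gamma$. Comparing \eqref{eq:bott} and \eqref{eq:logbott}, we see that $P^{-1}(HP-\delta P)$ has entries in $k[[t]]$. Hence $S_E\subset S(p,b)$.

Fix $\gamma\in S_E$ and an index $i$. We claim that the set
\[
D=\{\gamma'^*x_i:\ \gamma'\in S_E,\ \gamma'^*x_j=\gamma^*x_j\text{ for }j<i\}
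\]
is $\rho_i$-wide. Granting this, descending induction shows that the set $D_i$ attached to $S(p,b)$ contains the image of $S_E$ under $(x_1,\dots,x_i)$. For $i=0$ this proves (2).

To prove the claim we move $\gamma$ by the formal flow of $\xi=\xi_i$. Let $\kappa\subset k$ be a small differential field over which $\gamma$ is defined. Define a ring homomorphism $\gamma_s^*\colon\cO(Y)\to\kappa[[s,t]]$ by
\[
\gamma_s^*f=\sum_{m\ge0}\frac{s^m}{m!}\,\gamma^*(\xi^mf).
\]
We view $\gamma_s$ as an arc over the small field $\kappa'=\kappa((s))(s_1,s_2,\dots)$. Let $\delta_0$ be the coefficientwise extension of $\delta$ to $\kappa((s))$. We make $\kappa'$ a differential field by setting $\delta=\delta_0+s_1\partial_s$ on $\kappa((s))$ and $\delta s_j=s_{j+1}$.

As $\xi$ preserves the ideal $(u)$, the series $\gamma_s^*u$ is $t$ times a unit of $\kappa[[s,t]]$. Therefore $\psi:=\eta(\delta_0\gamma_s)$ lies in $\kappa[[s,t]]^q$. It vanishes at $s=0$ because $\gamma$ is horizontal. Moreover $\partial_s\gamma_s=\xi$, and $\partial_s$ commutes with $\delta_0$. Since $\eta(\xi)=0$, equation \eqref{eq:logbott} gives
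\[
\partial_s\psi=d\eta(\xi,\delta_0\gamma_s)=C_i\,\psi.
\]
Hence $\psi=0$, and $\delta\gamma_s=\delta_0\gamma_s+s_1\xi$ is tangent to $\cF$.

By Lemma \ref{lem:model}(2) we have $\gamma_s^*x_j=\gamma^*x_j$ for $j<i$, and
\[
\gamma_s^*x_i\equiv\gamma^*x_i+\phi(s)\,t^{\rho_i}\pmod{t^{\rho_i+1}},
\]
where $\phi\in\kappa[[s]]$ and $\phi'(0)\neq0$. For $j\ge1$, the element $\delta^j\phi-\phi'(s)s_j$ lies in $\kappa((s))(s_1,\dots,s_{j-1})$. It follows that $\phi$ is $\delta$-transcendental over $\kappa$.

Thus, for any $c\in k$ which is $\delta$-transcendental over $\kappa$, there is an embedding $\kappa'\to k$ over $\kappa$ sending $\phi$ to $c$. It turns $\gamma_s$ into an element of $S_E$. So $D$ contains a series congruent to $\gamma^*x_i+ct^{\rho_i}$ modulo $t^{\rho_i+1}$. Every element of $k$ is a difference of two such $c$, and the claim follows.
\end{proof}

\subsection{Quantifier elimination}

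Consider the structure with three sorts: the differential field $k((t))$, the differential field $k$, and the ordered group $\Z$. They are linked by $\ord_t$ and by the residue map.

\begin{theorem}[Scanlon \cite{Sca00}; see also {\cite[Chapter 8]{ADH17}}]\label{thm:scanlon}
Every subset of $k^m\times\Z^{m'}$ which is definable with parameters in this structure is a finite union of products $\Gamma\times\Pi$, where $\Gamma$ is definable in the differential field $k$ and $\Pi$ is definable in the ordered group $\Z$.
\end{theorem}

This is the stable embeddedness and orthogonality of the residue field and the value group, which follow from the elimination of quantifiers over the valued field. The hypotheses of that elimination theorem hold here. Indeed, $\delta$ does not decrease $\ord_t$, and every value is taken by a constant. The residue field is algebraically and differentially closed, and the complete field $k((t))$ is therefore differential-henselian.

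\begin{proposition}\label{prop:strata}
For a closed point $p\in X$ put
\[
\Sigma(p)=\{(\rho,b)\in\Z^r\times\Z^l:\ S(p,b)\text{ is $\rho$-wide}\}.
\]
Then $\Sigma(p)$ is definable in the ordered group $\Z$. Moreover, $X$ is a finite union of constructible subsets on each of which $\Sigma(p)$ is independent of $p$.
\end{proposition}

\begin{proof}
Embed $X$ as a closed subvariety of $\C^m$. For any $p\in X(k)$, define $S(p,b)$ as before, requiring that $\gamma$ reduce to $p$ modulo $t$. The condition $\gamma\in S(p,b)$ is first order in $\gamma$, $p$ and $b$, by Definition \ref{def:tame}. By Definition \ref{def:wide}, the set
\[
\{(p,\rho,b)\in X(k)\times\Z^r\times\Z^l:\ S(p,b)\text{ is $\rho$-wide}\}
\]
is then definable. By Theorem \ref{thm:scanlon} it is a finite union $\bigcup_\nu\Gamma_\nu\times\Pi_\nu$. So $\Sigma(p)$ is the union of those $\Pi_\nu$ for which $p\in\Gamma_\nu$.

It remains to see that $\Gamma_\nu\cap\C^m$ is constructible. Since $\delta$ vanishes on $\C$, a differential polynomial restricts on $\C^m$ to an ordinary polynomial with coefficients in $k$. Expanding these coefficients in a basis of $k$ over $\C$, we see that its zero set in $\C^m$ is Zariski closed. Finally, $\Gamma_\nu$ is a Boolean combination of zero sets of differential polynomials.
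\end{proof}

\section{Specialisation of arcs}\label{s:spec}

We first restate the results of Section \ref{s:arcs} on a smooth variety. Let $(\cF_M,\D_M)$ be a foliated pair on a smooth affine variety $M$, as in Set-up \ref{setup}. Assume that $M$ has a nowhere vanishing $n$-form $\Omega$, that $\det T_{\cF_M}$ has a generator $w$, and that
\[
\D_M=\sum_jd_j\ddiv(\varphi_j),\qquad d_j\ge0,\quad\varphi_j\in\cO(M).
\]
Then $\omega=\iota_w\Omega$ is a regular $q$-form defining $\cF_M$.

Let $\gamma$ be an arc on $M$ whose generic point maps to $U$, and let $\Lambda\subset\gamma^*T_M$ be a submodule of rank $n$. Let $\ell(\Lambda)$ be its colength, and let $m(\Lambda)$ be the minimal order of $\omega$ on $q$-tuples of elements of $\Lambda$. Put
\[
A(\gamma,\Lambda)=\ell(\Lambda)-m(\Lambda)-\sum_jd_j\ord_\gamma\varphi_j.
\]

\begin{lemma}\label{lem:lattice}
The following hold.
\begin{enumerate}
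\item Let $E=\{u=0\}\subset Y$ be as in Lemma \ref{lem:model}, and let $\gamma$ be an arc on $Y$ with $\ord_\gamma u=1$. Then $A(E)=A(\gamma,\gamma^*T_Y(-\log E))$.
\item If $\gamma$ is a full arc centred at a closed point and $\ord_\gamma=e\cdot\ord_E$, then $eA(E)\le A(\gamma,\Lambda_\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\Lambda$ tangent to $\cF_M$ form a saturated submodule of rank $r$. Extend a basis $\zeta_1,\dots,\zeta_r$ of it to a basis $\zeta_1,\dots,\zeta_n$ of $\Lambda$, and write $\zeta_1\wedge\dots\wedge\zeta_r=cw$. Then
\[
\Omega(\zeta_1,\dots,\zeta_n)=\pm c\,\omega(\zeta_{r+1},\dots,\zeta_n),
\]
so $\ord_tc=\ell(\Lambda)-m(\Lambda)$. As $K_{\cF_M}$ is the divisor of $w(dx_1,\dots,dx_r)$, we get
\[
A(\gamma,\Lambda)=\ord_t\det(\zeta_i(x_j))_{i,j\le r}-\ord_\gamma(K_{\cF_M}+\D_M).
\]
Now (1) follows from Lemma \ref{lem:model} and (2) from Lemma \ref{lem:full}.
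\end{proof}

\begin{lemma}\label{lem:limit}
Let $\cW\to T$ be a dominant morphism from a variety to a smooth curve, and let $\cW\to J$ be a morphism to a smooth variety. Let $\sigma$ be a regular differential form on $J$. If the pull-back of $\sigma$ vanishes on the smooth locus of the general fibre of $\cW\to T$, then it vanishes on the smooth locus of every irreducible component of every fibre, taken with its reduced structure.
\end{lemma}

\begin{proof}
We may replace $\cW$ by its normalisation, since a finite surjective morphism is generically \'etale. Let $\tau$ be a local parameter at a point of $T$. The hypothesis says that $\sigma\wedge d\tau=0$ on the smooth locus of $\cW$. Near a general point of a component of $\{\tau=0\}$, the variety $\cW$ is smooth and $\tau=u^a$ for an analytic coordinate $u$. Then $\sigma\wedge du=0$, so $\sigma$ restricts to zero on $\{u=0\}$.
\end{proof}

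\begin{proposition}\label{prop:spec}
Let $X=M/G$, where $M$ is a smooth affine variety and $G$ is a finite group acting freely in codimension one. Let $(\cF,\D)$ be a foliated pair on $X$, let $Z\subset X$ be an irreducible curve, and let $p\in Z$.

Then all but countably many $p'\in Z$ have the following property. For every divisor $E'$ with centre $p'$, there are a divisor $E$ with centre $p$ and an integer $e\ge1$ such that $eA(E)\le A(E')$.
\end{proposition}

\begin{proof}
Let $(\cF_M,\D_M)$ be the pull-back of $(\cF,\D)$ to $M$. Shrinking $X$ around $p$, we may assume that $M$ is as at the beginning of this section. The quotient map is \'etale in codimension one, so $K_{\cF_M}+\D_M$ is the pull-back of $K_\cF+\D$. If a divisor $\tilde E$ over $M$ lies above $E$ with ramification index $h$, then the logarithmic tangent bundles correspond under pull-back at the generic point of $\tilde E$. Lemma \ref{lem:model} therefore gives
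\begin{equation}\label{eq:ram}
A(\tilde E)=hA(E).
\end{equation}

Choose an irreducible curve $C\subset M$ above $Z$ and a point $o\in C$ above $p$. Let $k_0\subset\C$ be a countable algebraically closed field over which $M$, the action of $G$, $C$, $\omega$ and the $\varphi_j$ are defined. We prove the statement when $p'$ is the image of a point $o'\in C\setminus C(k_0)$.

Choose $\tilde E'$ above $E'$ with centre $o'$. Its inertia group is cyclic, of order $h$ say. Let $g$ be a generator. It acts on the normal line of $\tilde E'$ by a primitive $h$-th root of unity $\epsilon$. Since $g$ fixes $o'$, which is a generic point of $C$ over $k_0$, it fixes $C$ pointwise.

\medskip

\textbf{Step 1: twisted jets.}
We call an arc or a jet on $M$ \textbf{twisted} if $g\gamma(t)=\gamma(\epsilon t)$. We only consider those centred on the connected component of the fixed locus of $g$ which contains $C$. Along this component $g$ has constant eigenvalues $\epsilon^{a_1},\dots,\epsilon^{a_n}$, where $0\le a_i<h$. Put $a=\sum_ia_i$.

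In \'etale coordinates which diagonalise $g$, an arc is twisted exactly when its $i$-th coordinate lies in $t^{a_i}\kappa[[t^h]]$ for all $i$. So, for $N$ divisible by $h$, the twisted jets modulo $t^N$ form a smooth variety $J_N$, and the truncation maps are smooth with affine spaces as fibres.

For a twisted arc $\gamma$, let $T^g_\gamma\subset\gamma^*T_M$ be the $\kappa[[t^h]]$-module of equivariant vector fields along $\gamma$. The tangent space of $J_N$ at $\gamma$ is $T^g_\gamma/t^NT^g_\gamma$. The $\kappa[[t]]$-span of $T^g_\gamma$ has colength $a$ in $\gamma^*T_M$. Hence, if $\Lambda$ is the $\kappa[[t]]$-span of a submodule of colength $c$ in $T^g_\gamma$, then
\begin{equation}\label{eq:colength}
\ell(\Lambda)=hc+a.
\end{equation}

\medskip

\textbf{Step 2: the subvariety attached to $\tilde E'$.}
Choose a $g$-stable model $\tilde E'=\{u=0\}\subset Y$ as in Lemma \ref{lem:model}. Consider twisted arcs $\gamma$ on $Y$ over $\C$ with $\ord_\gamma u=1$, and put $\Lambda=\gamma^*T_Y(-\log\tilde E')$. After shrinking $Y$, the numbers
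\[
\ell_0=\ell(\Lambda),\qquad m_0=m(\Lambda),\qquad\beta_j=\ord_\gamma\varphi_j
\]
do not depend on $\gamma$. By Lemma \ref{lem:lattice}(1),
\begin{equation}\label{eq:Eprime}
A(\tilde E')=\ell_0-m_0-\sum_jd_j\beta_j.
\end{equation}

Take $N$ divisible by $h$ and larger than all these numbers. Evaluating $\omega$ on tangent vectors of $J_N$ and expanding in $t$ defines regular $q$-forms $\sigma_0,\dots,\sigma_{N-1}$ on $J_N$:
\[
\omega(\zeta_1,\dots,\zeta_q)\equiv\sum_i\sigma_i(\zeta_1,\dots,\zeta_q)\,t^i\pmod{t^N}.
\]
The twisted jets modulo $t^N$ on $Y$ with $\ord u=1$ form a smooth irreducible variety. Let $W'\subset J_N$ be the closure of its image.

Since $g$ fixes $\tilde E'$ pointwise, it acts trivially on the fibres of $T_Y(-\log\tilde E')$ along $\tilde E'$. So $\Lambda$ is spanned by its equivariant part $\Lambda\cap T^g_\gamma$. The differential of the map to $J_N$ has image $(\Lambda\cap T^g_\gamma)/t^NT^g_\gamma$. Thus $W'$ lies over $o'$ and has the following properties.
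\begin{enumerate}
\item[(a)] We have $h\cdot\codim(W',J_N)+a\le\ell_0$, by \eqref{eq:colength}.
\item[(b)] The forms $\sigma_i$ with $i<m_0$ vanish on the smooth locus of $W'$.
\item[(c)] Each $\varphi_j$ has order at least $\beta_j$ on every jet in $W'$.
\item[(d)] It contains the constant jet, since it is closed and stable under the rescalings $t\mapsto\lambda t$.
\end{enumerate}

\medskip

\textbf{Step 3: passing to the limit.}
The variety $W'$ is defined over a finitely generated extension of $k_0(o')\cong k_0(C)$. Spreading it out, we get a variety $T$ dominating $C$ and a closed subvariety $\cW\subset J_N\times_MT$ whose fibres over $T$ are irreducible, of dimension $\dim W'$, and satisfy (b)--(d).

Restrict this family to a curve in $T$ dominating $C$. Replace that curve by the normalisation of $C$ in its function field, and $\cW$ by the closure of its generic fibre. Then $\cW$ is irreducible, and $T$ is a smooth curve with a point $0$ above $o$.

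By (d), the fibre of $\cW$ over $0$ is non-empty. Let $W\subset J_N$ be one of its irreducible components. Then $W$ lies over $o$ and $\dim W=\dim W'$, so it satisfies (a). It satisfies (b) by Lemma \ref{lem:limit}, and (c) because this is a closed condition.

\medskip

\textbf{Step 4: the divisor attached to $W$.}
For $N'\ge N$ divisible by $h$, the preimage $W_{N'}\subset J_{N'}$ of $W$ is irreducible of codimension $c:=\codim(W,J_N)$. Let $\kappa$ be the union of the function fields of the $W_{N'}$. Their generic points define a twisted arc $\gamma$ over $\kappa$ with centre $o$.

Every tangent vector at the generic point of $W_{N'}$ is induced by a derivation of $\kappa$. So, for every $N'$, the vector fields $\partial\gamma$ span a subspace of codimension $c$ in $T^g_\gamma/t^{N'}T^g_\gamma$. The $\kappa[[t^h]]$-module they generate therefore has colength at most $c$ in $T^g_\gamma$. It follows that $\gamma$ is full, and \eqref{eq:colength} and (a) give $\ell(\Lambda_\gamma)\le\ell_0$. Moreover $m(\Lambda_\gamma)\ge m_0$ by (b), and $\ord_\gamma\varphi_j\ge\beta_j$ by (c).

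Write $\ord_\gamma=\tilde e\cdot\ord_{\tilde E}$. Since $d_j\ge0$, Lemma \ref{lem:lattice}(2) and \eqref{eq:Eprime} give
\[
\tilde eA(\tilde E)\le A(\tilde E')=hA(E').
\]
The restriction of $\ord_\gamma$ to $\C(X)$ has the form $e_0\cdot\ord_E$, where $E$ has centre $p$. By \eqref{eq:ram} we have $e_0A(E)=\tilde eA(\tilde E)$. Finally, $\gamma$ is twisted, so $\gamma^*\C(X)\subset\kappa((t^h))$ and $h$ divides $e_0$. We take $e=e_0/h$.
\end{proof}

\section{Proof of Theorems \ref{thm:lsc} and \ref{thm:constr}}

\begin{proof}[Proof of Theorem \ref{thm:constr}]
Cover $X$ by finitely many open subsets as in Set-up \ref{setup}, and replace $X$ by one of them. Let $p$ be a closed point. By Proposition \ref{prop:wide}, some divisor with centre $p$ has negative log discrepancy if and only if $L$ takes a negative value on $\Sigma(p)$. Otherwise $A(E)\le eA(E)$ for all $E$ with centre $p$ and all $e\ge1$, and the same proposition gives
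\begin{equation}\label{eq:mld}
\mld(p;\cF,\D)=\inf\{L(\rho,b):(\rho,b)\in\Sigma(p)\}.
\end{equation}
In both cases $\mld(p;\cF,\D)$ is determined by the set $\Sigma(p)$. Proposition \ref{prop:strata} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Minimal log discrepancies are preserved by \'etale morphisms, and such morphisms are open. So we may assume that $X=M/G$ as in Proposition \ref{prop:spec}.

Let $a\in\R$. We must show that the set
\[
X_a=\{p:\mld(p;\cF,\D)\le a\}
\]
is closed. It is constructible by Theorem \ref{thm:constr}. Let $p$ be a point in its closure, and suppose that $p\notin X_a$. Then there is an irreducible curve $Z$ through $p$ whose general point lies in $X_a$. Choose $p'\in Z\cap X_a$ to which Proposition \ref{prop:spec} applies.

Since $p\notin X_a$, every divisor $E$ with centre $p$ has $A(E)\ge0$. For each $E'$ with centre $p'$, the proposition then provides $E$ and $e$ with
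\[
A(E')\ge eA(E)\ge A(E)\ge\mld(p;\cF,\D).
\]
Hence $\mld(p';\cF,\D)\ge\mld(p;\cF,\D)>a$. This contradicts $p'\in X_a$.
\end{proof}

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary \ref{cor:attained}]
We may assume Set-up \ref{setup}. By Proposition \ref{prop:strata}, the set $\Sigma(p)$ is definable in the ordered group $\Z$. By \cite{GS66} it is a finite union of sets of the form
\[
\nu_0+\Z_{\ge0}\,\nu_1+\dots+\Z_{\ge0}\,\nu_m.
\]
The linear function $L$ is non-negative on such a set. So $L(\nu_i)\ge0$ for $i\ge1$, and $L$ attains its minimum at $\nu_0$. Thus the infimum in \eqref{eq:mld} is attained. Proposition \ref{prop:wide}(1) now gives a divisor $E$ with centre $p$ and $A(E)\le eA(E)\le\mld(p;\cF,\D)$, and equality must hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
We may assume Set-up \ref{setup}.

(1) By Theorem \ref{thm:lsc} it suffices to treat a point $p\in U$. Let $E=\{u=0\}$ be the exceptional divisor in a chart $\mu\colon Y\to X$ of the blow-up of $p$. Then $T_Y(-\log E)=u\cdot\mu^*T_X$. In Lemma \ref{lem:model} we may therefore take $\xi_i=uv_i$, which gives $A(E)=r$.

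(2) Put $d=\dim Z$. By Theorem \ref{thm:lsc} we may assume that $p$ is a general point of $Z$. Take $E\subset Y$ as in Lemma \ref{lem:model}. The fibre of $E\to Z$ over $p$ is non-empty and smooth of codimension $d$ in $E$. Let $\mu\colon Y'\to Y$ be the blow-up of one of its components, and let $E'$ be the divisor above that component. Then $E'$ has centre $p$ and $\ord_{E'}u=1$.

At the generic point of $E'$, the quotient of $\mu^*T_Y(-\log E)$ by $T_{Y'}(-\log E')$ is isomorphic to $\cO_{E'}^{\oplus d}$. The quotient of $\mu^*T_\cF(-\log E)$ by $T_\cF(-\log E')$ embeds in it and is generated by $r$ elements, so it has length at most $\min\{r,d\}$. By Lemma \ref{lem:model}, this length equals $A(E')-A(E)$.
\end{proof}

\end{document}
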